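# Anisotropy production at the semi-classical Mixmaster bounce: saturation and a universal outcome

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affine quantization replaces the Mixmaster singularity with a bounce. In the harmonic approximation, and without backreaction, the bounce amplifies the anisotropy by a factor that grows without limit with its stiffness. We determine what happens in the complete semi-classical model of Bergeron, Czuchry, Gazeau and Małkiewicz, which keeps the exact potential and all the backreaction. We prove that, for every solution, the sum of the radiation and anisotropy energies changes by a bounded factor from one cycle to the next. The bound is independent of the strength of the repulsion. For nearly isotropic universes we identify the outgoing solution in the limit of a stiff bounce. Below a sharp threshold it is selected by an explicit formula, whose lowest order is the harmonic law. Above the threshold, almost every universe converges to one axisymmetric solution, up to a permutation of axes. Its anisotropy energy is then a fixed multiple of its radiation energy.

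## 1. Introduction

The review [1] asks how much anisotropy a violent Mixmaster bounce can produce, and proposes a complete semi-classical model in which to study the question. This article answers it within that model.

### 1.1 Motivation

The anisotropy left by a bounce determines the shape of the expanding universe and the size of the next cycle. It also fixes the background on which perturbations would evolve.

Existing analytical estimates replace the anisotropy potential by a harmonic well and ignore the gravity of the produced anisotropy. Both simplifications fail when the production is large, which is the case of interest. One therefore needs to know whether the amplification ever stops, and what state it leaves behind.

### 1.2 Our approach

We work with the full nonlinear equations. Let $r$ measure the radiation, $k$ the quantum repulsion, and $N$ the anisotropy energy in the same units as $r$. We compare $N$ at two successive maxima of the volume and obtain two results.

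* **Saturation (Theorem 1).** Every solution satisfies $r+N_{\rm out}\le C(r+N_{\rm in})$ and the reverse inequality. The constant does not depend on $k$, $r$ or the initial data.
* **Production law (Theorem 2).** As the stiffness $r/k$ tends to infinity, the outcome depends on the ratio $s$ of the incoming shear momentum to $k$. For $s<1$ the bounce displaces the shape of the universe by $\pi s/\sqrt{1-s^2}$. For almost all data with $s>1$, the ratio $N_{\rm out}/r$ tends to a universal constant $\kappa>0$.

The proofs use two effects of the quantization besides the repulsion. The affine smearing places the corners of the potential strictly inside the light cone of minisuperspace. The Weyl–Heisenberg smearing closes the three canyons.

### 1.3 Former results on the Mixmaster bounce

The closest work is [2], reviewed in [1]. It uses the harmonic potential without backreaction and finds an energy amplification proportional to the square of the stiffness. In vacuum this gives $N_{\rm out}\propto N_{\rm in}^3$. Backreaction was included numerically in [3], still with the harmonic potential, and the range of validity of that potential was estimated in [4].

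The complete semi-classical model was studied in [5], which combines numerical solutions with estimates and argues against a sustained inflationary phase. Related bounces driven by a negative-energy field were studied numerically in [6] and through Kasner maps in [7]. A similar repulsive term appears in the supersymmetric model [8]. We know of no earlier bound or limit law for the production with the exact potential and backreaction.

Several of our tools are borrowed. Section 3 makes quantitative the adiabatic invariant of Misner [9], in the form suggested by the hyperbolic billiard [10]. The recollapse lemma is an analogue of the theorem of Lin and Wald [11]. The scaling solutions of Section 4 are versions of the Collins–Stewart and Collins solutions [12], and the monotone functions attached to them follow the Hamiltonian construction of [13].

### 1.4 Outline of the article

Section 2 defines the model. Section 3 proves saturation. Section 4 derives the production law and discusses its physical features. Section 5 lists what remains open. Two auxiliary calculations are placed in the appendices.

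## 2. The semi-classical model

### 2.1 General features

With radiation included, the constraint of [1, Sec. 5.3.1] and [5] is

$$
\check{\mathrm C}=\frac94\Big(p^2+\frac{K_{\rm eff}}{q^2}\Big)-Q_{-2}\frac{\mathbf p^2}{q^2}-36Q_{2/3}\,q^{2/3}\big[\check V(\boldsymbol\beta)-1\big]-\frac{R}{q^{2/3}}=0 .
$$

Here $K_{\rm eff}>0$ is the net repulsion and $R\ge0$. The affine smearing produces the constants $Q_{-2}>1$ and $Q_{2/3}>0$. We take equal Gaussian widths in the two anisotropic directions. Then, for some $D>1$,

$$
\check V-1=\frac{D^{16}}3\sum_i y_i^2-\frac{2D^4}3\sum_{i<j}y_iy_j,\qquad y_i=e^{4n_i\cdot\boldsymbol\beta},
$$

where $n_1,n_2,n_3$ are unit vectors at mutual angles $2\pi/3$. Put

$$
c=\sqrt{Q_{-2}},\qquad \delta=D^{-12},\qquad k=\tfrac32\sqrt{K_{\rm eff}},\qquad b=\boldsymbol\beta/c,
$$

$$
a=e^\Omega=(12Q_{2/3}D^{16})^{1/4}q^{2/3},\qquad r=(12Q_{2/3}D^{16})^{-1/2}R .
$$

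Thus $y_i=e^{4c\,n_i\cdot b}$ and $y_1y_2y_3=1$. Define

$$
\Phi(y)=\sum_i y_i^2-2\delta\sum_{i<j}y_iy_j,\qquad U(b)=\Phi(y),\qquad W=a^4U .
$$

In the time $\tau$ generated by $\frac12q^2\check{\mathrm C}$, the equations are

$$
\ddot\Omega=2W+ra^2,\qquad \ddot b=-\tfrac12\nabla_bW,\qquad \dot\Omega^2+k^2=|\dot b|^2+W+ra^2 . \tag{2.1}
$$

Conformal time is $d\eta=a^2d\tau$, and proper time is proportional to $\int a\,d\eta$. The equations are invariant under time reversal. They are also invariant when $a^2,k,r$ and $1/\tau$ are multiplied by a common factor.

Throughout the paper we assume

$$
c>1,\qquad \tfrac12<\delta<1 .
$$

The only condition not supplied by the quantization is $\delta>\frac12$. It says that the smeared curvature of the round sphere is still positive.

### 2.2 Properties of the anisotropy potential

For $\delta=1$ one has $U=3(V-1)\ge-3$, where $V\ge0$ is the classical potential. Hence

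$$
U\ge(1-\delta)|y|^2-3\delta . \tag{2.2}
$$

Since $|y|^2\ge3$, the minimum of $U$ is attained only at $b=0$. Expanding there gives

$$
U=-u+\omega^2|b|^2+O(|b|^3),\qquad u=6\delta-3\in(0,3),\qquad \omega^2=24c^2(2-\delta).
$$

Moreover, **$U$ has no critical point with $U\ge0$.** At a critical point the three numbers $y_i\partial_i\Phi$ are equal, so each equals $2U/3$. Each $y_i$ is then a positive root of

$$
(1+\delta)Y^2-\delta(y_1+y_2+y_3)Y=U/3 .
$$

For $U\ge0$ there is only one such root. This forces $b=0$, where $U<0$, a contradiction.

We measure the anisotropy by

$$
N=a^{-2}|\dot b|^2+a^2(U+u)\ge0 .
$$

In the harmonic regime $N$ is proportional to the number of anisotropic quanta. It enters the Friedmann equation exactly as radiation does:

$$
\dot\Omega^2=(r+N)a^2-ua^4-k^2 . \tag{2.3}
$$

## 3. Saturation of the production

### 3.1 General settings

In this section $C$ denotes constants depending only on $c$ and $\delta$. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. A local maximum of $a$ is called *macroscopic* if $a^2\ge k/2$ there.

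**Theorem 1.** *Let $k>0$ and $r\ge0$. Take any solution of (2.1) and two successive macroscopic maxima. Let $N_{\rm in}$ and $N_{\rm out}$ be the values of $N$ at them, and let $a_b$ be the least value of $a$ between them. Then*

$$
r+N_{\rm out}\;\asymp\; r+N_{\rm in}\;\asymp\; r+k+a_b^2+k\ln_+\frac{k}{a_b^2}. \tag{3.1}
$$

*If $r^2>4uk^2$, all maxima are macroscopic, and every solution goes through infinitely many cycles and infinite proper time in both directions.*

The condition $r^2>4uk^2$ is the condition for the isotropic model to have a nonstatic cycle.

For the proof, introduce

$$
w=a^4|y|^2,\qquad M=\big(\dot\Omega^2+k^2+3a^4\big)^{1/2},\qquad z=\ln\frac M{a^2},\qquad G=Mz .
$$

The number $z\ge\frac12\ln3$ is scale invariant and measures the depth of the collapse. The constraint and (2.2) give

$$
|\dot b|^2+ra^2+(1-\delta)w\le M^2 . \tag{3.2}
$$

We shall show that $\Lambda=r+G$ is conserved up to a bounded factor.

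### 3.2 The deep regime

**Lemma 1.** *There are constants $z_0$ and $B$, depending only on $c$ and $\delta$, with the following property. If $z\ge z_0$ on an interval, and $G(\tau_0)\ge r$ at one of its points, then $B^{-1}\le G/G(\tau_0)\le B$ on the whole interval.*

*Proof.* Rescale so that $G(\tau_0)=1$ and $r\le1$. We assume $B^{-1}\le G\le B$ on a compact subinterval containing $\tau_0$ and improve this bound. Below, $o(1)$ refers to $z_0\to\infty$ at fixed $B$, uniformly in the solution and the subinterval.

*An almost conserved quantity.* Put $t=-\Omega$, so that $2t=z+\ln z-\ln G$. For large $z_0$ we have

$$
z/2\le t\le z,\qquad (2Bt)^{-1}\le M\le B/t,\qquad w\le1 .
$$

The last inequality gives $n_i\cdot b\le t/(2c)$ for all $i$, and hence $|b|\le t/c$. Define

$$
\rho^2=t^2-|b|^2\ge(1-c^{-2})t^2,\qquad S=\rho\dot\rho=t\dot t-b\cdot\dot b,\qquad J^2=S^2+k^2\rho^2 .
$$

By (3.2), $J\le3tM$ and

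$$
|S|+kt\ge tM\big(1-c^{-1}-\sqrt3\,e^{-z}\big).
$$

Since $c>1$, it follows that $C_1^{-1}G\le J\le C_1G$ with $C_1$ depending only on $c$.

Write $W=\sum_jw_je^{\ell_j}$, where $w_j\in\{1,-2\delta\}$ and the $\ell_j$ are linear forms in $(t,b)$. Equations (2.1) give

$$
\dot S=-k^2+f,\qquad f=\sum_jw_j\big(1+\tfrac12\ell_j\big)e^{\ell_j}+(1-t)ra^2 .
$$

Therefore $J\dot J=Sf$ and $|\dot J|\le|f|$. Each $e^{\ell_j}$ is at most $w\le1$. Treating separately the terms with $\ell_j\ge-8\ln t$ and those with $\ell_j<-8\ln t$, we obtain

$$
|f|\le Cw\ln t+t^{-6}. \tag{3.3}
$$

*The first error term.* By (2.1) and (2.2), $2(1-\delta)w\le\ddot\Omega+6a^4$. The function $\psi(\xi)=-\frac12\ln(\xi^2+k^2)$ satisfies $\frac12\ln t\le\psi(\dot\Omega)\le2\ln t$. Thus

$$
w\ln t\le C\psi(\dot\Omega)\ddot\Omega+t^{-6}.
$$

The first term on the right is a total derivative. Since $|\dot\Omega|\le B/z_0$, its integral is at most $2C\int_0^{B/z_0}\ln(1/\xi)\,d\xi=o(1)$. Hence

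$$
\int|f|\,d\tau\le o(1)+C\int t^{-6}d\tau . \tag{3.4}
$$

*The second error term.* We have

$$
\frac d{d\tau}\big(S\rho^{-4}\big)=(f-k^2)\rho^{-4}-4S^2\rho^{-6}\le|f|\rho^{-4}-J^2\rho^{-6}.
$$

Now $J$ lies between $(BC_1)^{-1}$ and $BC_1$, and $z_0/C\le\rho\le t$. Integration gives

$$
\int t^{-6}d\tau\le o(1)\Big(1+\int|f|\,d\tau\Big).
$$

Together with (3.4), this proves $\int|f|\,d\tau=o(1)$.

Consequently $J$ stays within a factor $2$ of $J(\tau_0)$, and $G$ stays within a factor $2C_1^2$ of $1$. Choose $B=4C_1^2$ and then $z_0$ large. The assumed bound is strictly improved, so by continuity it holds on the whole interval. ∎

On an interval with $z\ge z_0$, either $G<r$ throughout or Lemma 1 applies. In both cases $\Lambda$ varies by a bounded factor.

### 3.3 The recollapse

Put $h=d\Omega/d\eta$, $v=db/d\eta$, $\alpha=r/a^2$ and $\theta=k/a^2$. Equations (2.1) become

$$
\begin{gathered}
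b_\eta=v,\qquad v_\eta=-2hv-\tfrac12\nabla U,\qquad h_\eta=-2|v|^2-\alpha+2\theta^2,\\
\alpha_\eta=-2h\alpha,\qquad \theta_\eta=-2h\theta,
\end{gathered}\tag{3.5}
$$

and the constraint gives

$$
e^{2z}=h^2+\theta^2+3=|v|^2+U+3+\alpha . \tag{3.6}
$$

Differentiating, we find $(e^{2z})_\eta=-2h(2|v|^2+\alpha)$. So $-2\le dz/d\Omega\le0$ on every monotone phase.

**Lemma 2.** *Let $k,r\ge0$. If $z\le z_1$ at some instant of an expanding phase, then $a$ grows by at most a factor $C(c,\delta,z_1)$ during the rest of that phase.*

*Proof.* The inequality $z\le z_1$ persists. By (3.6) and (2.2), it confines $(b,v,h,\alpha,\theta)$ to a compact set.

Suppose that a sequence of solutions expands by factors $A_n\to\infty$. Follow each solution from the instant at which it has grown by $\sqrt{A_n}$. From that instant on, $\alpha$ and $\theta$ tend to zero along the sequence. The remaining conformal time tends to infinity, because $h$ is bounded.

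A subsequence therefore converges to a bounded solution of (3.5) on $[0,\infty)$ with $\alpha=\theta=0$ and $h\ge0$. On this solution $h_\eta=-2|v|^2$, so $h$ converges. On its limit set $v=0$, hence $\nabla U=0$ and $U=h^2\ge0$. This contradicts Section 2.2. ∎

### 3.4 Proof of Theorem 1

Where $z\le z_0$, equation (3.6) gives $\Lambda\asymp a^2$. Since $z$ is monotone on a monotone phase, the two lemmas and time reversal show that $\Lambda$ varies by a bounded factor on each such phase.

At a local maximum, $\ddot\Omega\le0$ implies $r\le2ua^2$. At a macroscopic maximum, therefore,

$$
\Lambda\asymp a^2\asymp ua^2+k^2/a^2=r+N ,
$$

and we may assume $z\le z_0$ there by enlarging $z_0$. At any turning point $M^2=k^2+3a^4$, so

$$
\Lambda\asymp r+k+a^2+k\ln_+(k/a^2).
$$

This proves (3.1) when there is no intermediate maximum.

In general, analyticity allows only finitely many intermediate maxima. Cut the time interval at those with $z\le z_0$. Each piece consists of a contraction, a possibly empty interval with $z\ge z_0$, and an expansion. So $\Lambda$ varies by a bounded factor on each piece.

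If there is no cut, we are done. Otherwise every piece ends or begins at a cut. At a cut $a^2<k/2$, $r\le uk$ and $z\le z_0$, so $\Lambda\asymp k$. Thus $\Lambda\asymp k$ throughout, and (3.1) holds again.

Finally, let $r^2>4uk^2$. At a turning point,

$$
ra^2-2ua^4\le\ddot\Omega=2k^2-2|\dot b|^2-ra^2 .
$$

Hence every turning point is either a nondegenerate minimum with $a^2\le2k^2/r$, or a nondegenerate maximum with $a^2>r/(2u)>k/2$.

On a monotone phase the bound on $\Lambda$ bounds both $M$ and $z$, because $M\ge k$. By (3.2) the solution then stays in a compact set. The phase must end, since otherwise its limit set would contain a solution with constant $\Omega$, which has degenerate turning points.

Each contraction covers at least $\frac12\ln(r^2/4uk^2)$ e-folds. During these first e-folds $z$ is bounded, so $|h|$ is bounded, and $a^2\ge2k^2/r$. Each cycle therefore takes a proper time bounded below. ∎

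## 4. Dynamical study of a stiff bounce

### 4.1 General settings

Rescale so that $r=1$, and let $k=\varepsilon\to0$. At the initial maximum of $a$, take

$$
b=\varepsilon B_0,\qquad db/d\eta=\varepsilon B_1,\qquad B_0,B_1\in\mathbb R^2\ \text{fixed}.
$$

This keeps $N_{\rm in}r/k^2$ bounded while $N_{\rm in}/r\to0$. Constants may now also depend on $B_0$ and $B_1$. Define

$$
\varpi=\sqrt{\omega^2+u},\qquad \phi=\frac{\pi\varpi}{2\sqrt u},\qquad
\mathbf s=\frac1{\sqrt u}\Big(B_0\cos\phi+\frac{B_1}\varpi\sin\phi\Big),\qquad s=|\mathbf s| . \tag{4.1}
$$

The possible outcomes are solutions of (2.1) with $k=0$ and $r=1$. Let a prime denote $d/d\Omega$, and put $\Sigma=b'$. These solutions obey

$$
\Sigma'=-(1-|\Sigma|^2)\,\frac{(1+2a^2U)\Sigma+\frac12a^2\nabla U}{1+a^2U}. \tag{4.2}
$$

We use the following form of the unstable manifold theorem [14]. Suppose that an equilibrium of a smooth system has a simple eigenvalue $\lambda>0$, and that all other eigenvalues have nonpositive real part. Then the solutions approaching it as $O(e^{\lambda\Omega})$ for $\Omega\to-\infty$ form a single curve, which depends smoothly on parameters. If the equilibrium is hyperbolic, this curve contains every solution that tends to it in the past.

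*Regular solutions.* In the variables $(a,b,\Sigma)$, each point $(0,b_*,0)$ is an equilibrium with eigenvalues $1,0,0,-1,-1$. Let $\Gamma_{b_*}$ be the branch of its unstable curve with $a>0$. It starts from an isotropic singularity with shape $b_*$.

*Corner solutions.* Put $x_i=ay_i$. Then

$$
x_i'=(1+4c\,n_i\cdot\Sigma)x_i,\qquad a^2U=\Phi(x),\qquad a^2\nabla U=4c\sum_in_ix_i\partial_i\Phi,\qquad a^3=x_1x_2x_3 .
$$

So (4.2) is autonomous in $(x,\Sigma)$. It has the equilibrium

$$
\mathsf P:\qquad x_1=x_2>0,\quad x_3=0,\quad \Phi(x)=\frac1{4c^2-2},\quad \Sigma=\frac{n_3}{2c}.
$$

Appendix A shows that $\mathsf P$ is hyperbolic with one unstable direction. Let $\Gamma_\infty$ be the unstable branch with $x_3>0$. By uniqueness it is axisymmetric. Its three images under permutations of the axes are the corner solutions.

By Lemma 2 and the inequality $h_\eta\le-a^{-2}$, all these solutions reach a nondegenerate maximum of $a$. Let $F(b_*)$ and $\kappa=\kappa(c,\delta)$ be the values of $N$ at that maximum for $\Gamma_{b_*}$ and $\Gamma_\infty$. If $N=0$ at one instant, the solution is isotropic. Therefore $\kappa>0$, and $F(b_*)>0$ for $b_*\ne0$.

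**Theorem 2.** *Let $\varepsilon\to0$, and consider the state $(a,b,\dot b)$ at the maximum that follows the bounce.*

*(i) If $s<1$, it converges to the state of $\Gamma_{b_*}$ at its maximum, where*

$$
b_*=\frac{\pi\,\mathbf s}{\sqrt{1-s^2}} . \tag{4.3}
$$

*In particular, $N_{\rm out}/r\to F(b_*)$.*

*(ii) If $s>1$ and $\mathbf s$ lies outside a Lebesgue null set depending only on $c$, it converges to the state of a corner solution at its maximum. In particular, $N_{\rm out}/r\to\kappa$.*

By continuous dependence, it suffices to prove convergence of the outgoing solution at one fixed small value of $a$.

### 4.2 The contraction

Set $\eta=0$ at the initial maximum. On compact subsets of $0\le\eta<\pi/(2\sqrt u)$ we have $a\to u^{-1/2}\cos(\sqrt u\,\eta)$ and $b/\varepsilon\to\hat b$. The linearized equation is

$$
(a\hat b)_{\eta\eta}+\varpi^2a\hat b=0 .
$$

Its solution is $a\hat b=u^{-1/2}(B_0\cos\varpi\eta+B_1\varpi^{-1}\sin\varpi\eta)$, and $a^2\hat b_\eta\to\mathbf s$ as $a\to0$. Thus, at a fixed small value $a=a_0$,

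$$
|b|\le C\varepsilon/a_0,\qquad \dot b=\varepsilon\big(\mathbf s+O(a_0)+o(1)\big).
$$

For $2\varepsilon\le a\le a_0$, equation (2.3) gives $\dot\Omega^2\ge a^2/4$. On both the contracting and the expanding branch it follows that

$$
\Big|\frac{db}{da}\Big|\le\frac{2|\dot b|}{a^2},\qquad \Big|\frac{d\dot b}{da}\Big|\le a^2|\nabla U(b)| . \tag{4.4}
$$

On the contracting branch, as long as $|\dot b|\le(s+1)\varepsilon$, the first inequality gives $|b|\le C\varepsilon/a$. Then $|\nabla U|\le C\varepsilon/a$, and the second inequality shows that $\dot b$ changes by $O(\varepsilon a_0^2)$. For small $a_0$ the assumed bound persists. Since $a_0$ is arbitrary, for each fixed $A\ge2$ we obtain

$$
|b|\le C/A,\qquad \dot b/\varepsilon\to\mathbf s\qquad\text{at }a=A\varepsilon . \tag{4.5}
$$

### 4.3 The subcritical bounce

Let $s<1$. While $b$ and $a/\varepsilon$ are bounded, $W/\varepsilon^2$ and its gradient are $O(\varepsilon^2)$. In the time $\varepsilon\tau$, the solution therefore converges to

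$$
\frac a\varepsilon=\frac m{\cos(m\varepsilon\tau)},\qquad \frac{db}{d(\varepsilon\tau)}=\mathbf s,\qquad m=\sqrt{1-s^2}.
$$

The two passages through $a=A\varepsilon$ are separated by the time $\pi/m+O(1/A)$. At the second passage, (4.5) gives

$$
b=b_*+O(1/A)+o(1),\qquad |\dot b|\le C\varepsilon .
$$

Now integrate (4.4) outwards. As long as $|b-b_*|\le1$,

$$
|\dot b|\le C(\varepsilon+a^3),\qquad |b-b_*|\le C(A^{-1}+a^2)+o(1).
$$

For large $A$ these bounds persist up to a fixed small value of $a$.

Let $\varepsilon\to0$ and then $A\to\infty$. Every limit solution has $b-b_*=O(a^2)$ and $\Sigma=O(a^2)$, so it is $\Gamma_{b_*}$. This proves (i).

### 4.4 The supercritical bounce

For $s>1$ the shear exceeds the repulsion, and the universe must hit the walls before it can bounce. Put

$$
L=\ln\frac1\varepsilon,\qquad T=-\frac\Omega L-\frac12,\qquad X=\frac bL,\qquad \sigma=\frac{\varepsilon\tau}L .
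$$

In the time $\sigma$, equations (2.1) describe a particle in the metric $-dT^2+dX^2$ with potential $\mathcal V/2$, where

$$
\mathcal V=e^{L\ell_0}+\sum_{i=1}^3e^{L\ell_i}-2\delta\sum_{1\le i<j\le3}e^{L(\ell_i+\ell_j)/2},
$$

$$
\ell_0=1-2T,\qquad \ell_i=8c\,n_i\cdot X-4T .
$$

The constraint is $-T_\sigma^2+|X_\sigma|^2+\mathcal V=1$.

Consider the billiard path that starts at $(T,X)=(\frac12,0)$ with velocity $(\sqrt{s^2-1},\mathbf s)$ and is reflected specularly at the three walls $\ell_i=0$. Appendix B proves the following for almost every $\mathbf s$:

* The path makes finitely many transversal reflections, each at a single wall, before returning transversally to $T=\frac12$.
* At the return point $X=\bar b$, the numbers $\lambda_i=4c\,n_i\cdot\bar b$ are distinct and smaller than $1$.

We fix such an $\mathbf s$ and show that the solution converges to this path, starting from (4.5) with $A=2$.

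Away from the four planes $\ell_j=0$, the force is exponentially small in $L$. Near a point where just one $\ell_j$ vanishes, this remains true of every term except $e^{L\ell_j}$. Up to exponentially small errors, the velocity parallel to that plane is constant, and $\ell=\ell_j$ satisfies

$$
\ell_{\sigma\sigma}=-\tfrac12\nu_jLe^{L\ell},\qquad \ell_\sigma^2+\nu_je^{L\ell}=\text{const}.
$$

Here $\nu_0=-4$, and $\nu_j=64c^2-16>0$ for the walls.

At a wall, the first integral shows that at each instant either $|\ell_\sigma|\ge C^{-1}$ or $\ell_{\sigma\sigma}\le-L/C$. The layer $\ell\ge-L^{-1/2}$ is therefore left after a time $O(L^{-1/2})$, with $\ell_\sigma$ reversed up to $o(1)$. This is a specular reflection.

For $j=0$, the first integral says that $T_\sigma^2-e^{L\ell_0}$ is constant. At entry it equals $s^2-1+o(1)$, which gives the stated initial velocity. At exit it shows that $a=2\varepsilon$ is reached within a time $o(1)$ and with bounded velocity.

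Induction over the finitely many reflections proves convergence. On the expanding branch we thus have

$$
\dot\Omega\le C\varepsilon,\qquad \ln x_i=(\lambda_i-1)L+o(L)\qquad\text{at }a=2\varepsilon . \tag{4.6}
$$

Label the axes so that $1>\lambda_1>\lambda_2>\lambda_3$. Since the $\lambda_i$ sum to zero, $\lambda_1>0$.

### 4.5 Loss of memory during the expansion

Put $E=\dot\Omega/a$. For $4\varepsilon^2\le a^2\le1/12$, the constraint and (2.2) give

$$
E^2(1-|\Sigma|^2)=1+\Phi(x)-\varepsilon^2/a^2\ge\tfrac12+(1-\delta)|x|^2 . \tag{4.7}
$$

The expansion therefore continues throughout this range, with $|\Sigma|<1$.

**Monotone functions.** For $I=\emptyset,\{1\},\{1,2\}$, set

$$
\Sigma_\emptyset=0,\qquad \Sigma_1=-\frac{n_1}{4c},\qquad \Sigma_{12}=\frac{n_3}{2c},\qquad g_1=\frac1{16c^2-1},\qquad g_{12}=\frac1{8c^2-2},
$$

and define

$$
Z_I=E\,(1-\Sigma_I\cdot\Sigma)\prod_{i\in I}x_i^{-g_I}.
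$$

The exponents in the product sum to at most $1/3$ in absolute value. Hence (4.7) implies

$$
Z_I\ge C^{-1},\qquad |\ln E|+\sum_{i\in I}|\ln x_i|\le C(1+\ln_+Z_I). \tag{4.8}
$$

By construction, $1+4c\,n_i\cdot\Sigma_I=0$ for $i\in I$. Using this and $\sum_ix_i\partial_i\Phi=2\Phi$ in (2.1), we find

$$
\frac d{d\tau}\big(\dot\Omega-\Sigma_I\cdot\dot b\big)=\dot\Omega^2(1-|\Sigma|^2)+\varepsilon^2+\frac{a^2}2\sum_{j\notin I}(1+4c\,n_j\cdot\Sigma_I)\,x_j\partial_j\Phi .
$$

The exponents $g_I$ are chosen so that

$$
\Big(\ln a+g_I\sum_{i\in I}\ln x_i\Big)'=\frac{1-\Sigma_I\cdot\Sigma}{1-|\Sigma_I|^2}.
$$

We also have the elementary inequality

$$
(1-\Sigma_I\cdot\Sigma)^2-(1-|\Sigma|^2)(1-|\Sigma_I|^2)\ge(1-|\Sigma_I|^2)\,|\Sigma-\Sigma_I|^2 .
$$

Combining these three relations with (4.7) yields

$$
(\ln Z_I)'\le-\tfrac12|\Sigma-\Sigma_I|^2+C\Big(\frac{\varepsilon^2}{a^2}+\sum_{j\notin I}x_j\Big). \tag{4.9}
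$$

**Lemma 3.** *Consider a sequence of solutions on unit intervals of $\Omega$ where (4.7) holds. Suppose that $x_3$ and $\varepsilon/a$ tend uniformly to zero, and that $\int|\Sigma-\Sigma_{12}|^2d\Omega\to0$. Then $(x,\Sigma)\to\mathsf P$ uniformly.*

*Proof.* By (4.7), the variables $Y=x/E$, $\varrho=E^{-2}$ and $\Sigma$ are bounded. With $\chi=2\Phi(Y)+\varrho$, they satisfy

$$
Y_i'=(2-\chi+4c\,n_i\cdot\Sigma)Y_i,\qquad \varrho'=2(1-\chi)\varrho,\qquad \Sigma'=-\chi\Sigma-2c\sum_in_iY_i\partial_i\Phi(Y).
$$

Any subsequential limit is a solution with $Y_3=0$, $\Sigma\equiv\Sigma_{12}$ and $|\Sigma|^2+\Phi(Y)+\varrho=1$. The two components of $\Sigma'=0$ give $Y_1=Y_2$ and $\chi=4c^2\Phi(Y)$. It follows that $\Phi(Y)=1/(4c^2)$ and $\varrho=1-1/(2c^2)>0$. This point is $\mathsf P$. ∎

We now follow the solution from (4.6), with the threshold $\vartheta=e^{-\sqrt L}$. In each of the first three stages the error term in (4.9) has a bounded integral. Indeed, $\int\varepsilon^2a^{-2}d\Omega\le1/8$, the relevant $x_j$ are at most $\vartheta$, and the range of $\Omega$ has length at most $L$.

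**Stage 1: no wall acts.** Continue until $\max_ix_i=\vartheta$. Initially $\ln Z_\emptyset=O(1)$. By (4.8) and (4.9), $\ln E=O(1)$ and $\int|\Sigma|^2d\Omega=O(1)$. The Cauchy–Schwarz inequality shows that $b$ moves by $O(\sqrt L)$. Hence

$$
\ln x_i=\Omega+\lambda_iL+o(L).
$$

The stage ends with $x_1=\vartheta$, at $\Omega=-\lambda_1L+o(L)$.

**Stage 2: one wall acts.** Continue until $\max(x_2,x_3)=\vartheta$. Initially $\ln Z_1=O(\sqrt L)$. Thus both $\ln Z_1$ and $\int|\Sigma-\Sigma_1|^2d\Omega$ remain $O(\sqrt L)$, and $b-\Sigma_1\Omega$ changes by $O(L^{3/4})$. For $j=2,3$ this gives

$$
\ln x_j=(\lambda_j-\lambda_1)L+\tfrac32(\Omega+\lambda_1L)+o(L).
$$

The stage ends with $x_2=\vartheta$, at

$$
\Omega_2=-\tfrac13(\lambda_2-\lambda_3)L+o(L).
$$

**Stage 3: two walls act.** By (4.8), $\ln Z_{12}=O(\sqrt L)$ at $\Omega_2$. This bound persists while $x_3\le\vartheta$, and it implies

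$$
x_3=\frac{a^3}{x_1x_2}\le a^3e^{C\sqrt L}.
$$

So $x_3\le\vartheta$ does hold on the whole of $[\Omega_2,\Omega_2/2]$.

This interval has length of order $L$, while the integral of $|\Sigma-\Sigma_{12}|^2$ over it is $O(\sqrt L)$. It therefore contains a unit interval on which the integral tends to zero. On it $\varepsilon/a\to0$ as well, because $\lambda_1<1$. By Lemma 3, there are times $\Omega_3\to-\infty$ at which the state converges to $\mathsf P$.

**Stage 4: leaving the corner.** As long as $\ln Z_{12}\le\ln Z_{12}(\Omega_3)+1$, equation (4.8) gives $x_3\le Ca^3$. The error term in (4.9) then integrates to at most $Ca^3+o(1)$. The bound therefore persists up to a fixed small value $a=a_1$.

On $[\Omega_3,\ln a_1]$ the state remains in a compact set, and $\int|\Sigma-\Sigma_{12}|^2d\Omega\le C$. Every limit as $\varepsilon\to0$ is a solution of (4.2) on $(-\infty,\ln a_1]$ with the same bounds and with $x_3>0$. Applying Lemma 3 to unit intervals receding to $-\infty$, we see that this solution tends to $\mathsf P$ in the past. It is therefore $\Gamma_\infty$, which completes the proof of Theorem 2. ∎

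### 4.6 Physical features

**The harmonic law is the lowest order of (4.3).** Put

$$
\gamma^2=\frac{\cos^2\phi}{\omega^2}+\frac{\sin^2\phi}{\varpi^2}.
$$

In the limit, $N_{\rm in}r/k^2=(\omega^2|B_0|^2+|B_1|^2)/u$. Hence $s^2\le\gamma^2N_{\rm in}r/k^2$, with equality for suitable initial phases.

For small $b_*$, the linearized regular solution is $ab=b_*\sin(\varpi\eta)/\varpi$, with $\eta$ counted from the singularity. It gives $F(b_*)=\omega^2\gamma^2|b_*|^2+O(|b_*|^3)$. For these phases and small $s$,

$$
N_{\rm out}\simeq\pi^2\omega^2\gamma^4\,(r/k)^2N_{\rm in}.
$$

This is the quadratic growth with stiffness found in [2]. Theorem 1 shows that it stops once $N_{\rm out}$ is of order $r$, and Theorem 2 shows that this order is reached. In vacuum, the cubic law of [2] is replaced by $N_{\rm out}\asymp N_{\rm in}$.

**Probability of the universal outcome.** Let $(\omega B_0,B_1)$ be an isotropic Gaussian vector, as for the Wigner function of the harmonic ground state. Let $\bar N$ be the mean incoming energy, with $\bar Nr/k^2$ fixed. Then $\mathbf s$ is an isotropic Gaussian with mean square $\gamma^2\bar Nr/(2k^2)$. The limiting probability of ending on a corner solution is

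$$
\Pr(s>1)=\exp\Big(-\frac{2k^2}{\gamma^2\bar Nr}\Big).
$$

**The closed canyons are essential.** Appendix A shows that, at fixed $c$,

$$
\kappa\ge C(c)^{-1}(1-\delta)^{-1/3}
$$

for $\delta$ close to $1$. The constant in Theorem 1 must therefore diverge when the Weyl–Heisenberg smearing is removed.

## 5. Outlook

In the complete semi-classical model, one bounce can raise a negligible anisotropy to the order of the radiation energy, and no further. Above the threshold $s=1$, the state at the next maximum is almost surely independent of the incoming state, apart from the choice of a symmetry axis. This gives, for the homogeneous background, the independence from initial conditions that [1] suggested for perturbations. The resulting universe is strongly anisotropic, so a nearly isotropic outcome requires $s\ll1$ or, for $s>1$, exceptional data.

The results have three limitations. They concern the semi-classical equations, not the fully quantum or vibronic dynamics. Theorem 2 keeps $\mathbf s$ fixed, so when $s$ grows together with $r/k$ only the uniform bound of Theorem 1 is proved. Finally, $F$ and $\kappa$ are defined by specific solutions of ordinary differential equations, and we have no closed form for them.

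## Appendix A. The corner equilibrium

On the invariant set $x_3=0$, put $\mu=\ln(x_1x_2)$ and $d=\ln(x_1/x_2)$. Then

$$
\Phi=2e^\mu(\cosh d-\delta),\qquad \mu'=2-4c\,n_3\cdot\Sigma,\qquad d'=4c(n_1-n_2)\cdot\Sigma,
$$

$$
\sum_in_ix_i\partial_i\Phi=-n_3\Phi+(n_1-n_2)\,\partial_d\Phi .
$$

At $\mathsf P$ we have $1+2\Phi=4c^2\Phi$ and $(1-|\Sigma|^2)/(1+\Phi)=1/(1+2\Phi)$. With $\hat\mu$ the deviation of $\mu$ from its value at $\mathsf P$, the linearization of (4.2) is

$$
\hat\mu''+\hat\mu'+(2-c^{-2})\hat\mu=0,\qquad d''+d'+\frac6{1-\delta}\,d=0 .
$$

All four eigenvalues have negative real part. The remaining eigenvalue, in the direction of $x_3$, is $1+4c\,n_3\cdot\Sigma=3$.

For the limit $\delta\to1$, restrict to the axisymmetric set $x_1=x_2$. Put $\tilde x_1=(1-\delta)^{1/2}x_1$ and $\tilde x_3=(1-\delta)^{-1/2}x_3$. Then

$$
\Phi=2\tilde x_1^2-4\delta\tilde x_1\tilde x_3+(1-\delta)\tilde x_3^2 .
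$$

The equations for $(\tilde x_1,\tilde x_3,n_3\cdot\Sigma)$ extend smoothly to $\delta=1$, and the equilibrium remains hyperbolic. Its unstable branch therefore contains a point with $\tilde x_1^2\tilde x_3\ge C(c)^{-1}$, uniformly for $\delta$ near $1$. Since

$$
a^3=(1-\delta)^{-1/2}\tilde x_1^2\tilde x_3,\qquad \kappa=ua_{\max}^2-1,
$$

the lower bound in Section 4.6 follows.

## Appendix B. Generic billiard paths

The wedge $\ell_1,\ell_2,\ell_3\le0$ lies in $|X|\le T/c$, strictly inside the light cone. Radial projection onto the unit hyperboloid maps the path of Section 4.4 to a billiard trajectory in a compact hyperbolic triangle. This trajectory starts at the centre in the direction $\mathbf s/s$ and does not depend on $s$.

Discard the countably many directions whose trajectory hits a vertex. Every remaining trajectory has finitely many reflections in any finite length, all transversal. None of its segments lies on a symmetry axis, since it would then reach a vertex. It therefore meets the sides and the axes at a countable set of arclengths.

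Unfolding the reflections turns the path into the straight line $(\frac12+\sigma\sqrt{s^2-1},\,\sigma\mathbf s)$. Reflections preserve $T^2-|X|^2$, so

$$
T^2-|X|^2=\tfrac14+\sigma\sqrt{s^2-1}-\sigma^2 .
$$

In the wedge, the left side is at least $(1-c^{-2})T^2$. The path must therefore return to $T=\frac12$, and it does so after a finite hyperbolic length. Each reflection decreases $T_\sigma$, so $T$ is concave and the return is transversal.

For a fixed direction, the hyperbolic length at the return determines the return point, because $T=\frac12$ fixes the radial coordinate. It then determines the unfolded line, and hence $s$. Only countably many values of $s$ can thus place the return point on a side or an axis.

By Fubini's theorem the exceptional $\mathbf s$ form a null set. For all other $\mathbf s$, the numbers $\lambda_i=4c\,n_i\cdot\bar b$ are distinct and smaller than $1$.
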